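\documentclass[pra,onecolumn,aps,longbibliography]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage[breaklinks]{hyperref}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title{Existence and residue of the ionic Fermi polaron}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An ion in a degenerate Fermi gas is predicted to form a quasiparticle, the ionic Fermi polaron, whose residue grows with the density in both ladder and Monte Carlo calculations. Here, we analyse this problem in the thermodynamic limit, keeping all partial waves, any number of particle-hole pairs, and the full recoil of the ion. We prove that the residue is strictly positive for every finite ion mass under an explicit condition, which is met at all densities for weak interactions and at high density for any interaction strength. We then show that the growth of the residue cannot persist. At high density $n_F$, it is bounded above and below by constant multiples of $n_F^{-\gamma/3}$, where $\gamma$ is an explicit integral of the atom-ion potential. In the same regime, the polaron energy exceeds that of a pinned ion by a term logarithmic in the density, whose coefficient we determine. Finally, we obtain the exact high-density limit of the zero momentum spectral function, in which all the weight forms a single continuous line.
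\end{abstract}

\maketitle

\section{Introduction}
Mixtures of ions and ultracold atoms give access to impurity physics in which the range of the interaction is comparable to the interparticle spacing~\cite{Tomza}. Experiments with fermionic atoms have reached collision energies near the $s$-wave limit~\cite{Feldker} and have observed atom-ion Feshbach resonances~\cite{Weckesser}. On the theory side, Christensen, Camacho-Guardian and Bruun calculated the spectrum of a mobile ion in a Fermi sea in the $s$-wave ladder approximation~\cite{Christensen}. They found several polaron branches and a residue that increases with the density, and they left the accuracy of the approximation as an open question. Fixed-node Monte Carlo calculations later found sizeable corrections at strong coupling but the same trend in the residue~\cite{Pessoa}, and a Thomas-Fermi functional has been used to estimate the energy and effective mass~\cite{Mysliwy}.

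The residue is a delicate quantity, because a pinned impurity creates infinitely many soft particle-hole pairs and has no quasiparticle peak~\cite{Anderson,ND}. Perturbative and saddle-point calculations indicate that recoil restores the peak in three dimensions~\cite{Gavoret,Kondo,RoschKopp,Rosch}. For a heavy impurity with a contact interaction, an approximate mass-gap theory~\cite{Chen} and recent diagrammatic Monte Carlo calculations~\cite{Ramos} give a residue that is a power of the mass ratio, together with a logarithmic correction to the static energy. There are proofs that the overlap \emph{vanishes} for a pinned impurity~\cite{Gebert} and for an integrable mobile impurity in one dimension~\cite{Orso}, and the dynamics of an impurity in a dense gas has been controlled rigorously over limited times~\cite{Jeblick,Hoang}. However, we know of no proof that a mobile impurity in an infinite three-dimensional Fermi sea has a non-zero residue, even at weak coupling.

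We give such a proof here for the model of Ref.~\cite{Christensen}, under an explicit condition on the interaction and the density. We then determine the residue, the energy and the spectral function at high density, for any mass ratio and any number of two-body bound states. The method is to integrate out the atoms along a path of the ion, as is customary for heavy particles in metals~\cite{Sols,RoschKopp}. The new step is that we control the resulting action to all orders, uniformly in the path and its duration, and deduce that the ion wanders far enough to remove the orthogonality catastrophe.

Section~\ref{System} defines the model and the residue. In Sec.~\ref{Scattering}, we bound the repeated scattering of atoms on an ion that follows a given path. The existence of the polaron is proved in Sec.~\ref{Polaron}, and its high-density properties are derived in Sec.~\ref{Dense}. Section~\ref{Conclusion} discusses the scope of the results, and three appendices contain the remaining steps of the proofs.

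\section{System}\label{System}
An ion of mass $m$ and position $X$ interacts with an ideal gas of identical fermions of mass $m_F$ and density $n_F=k_F^3/6\pi^2$ at zero temperature. With $\hbar=1$,
\begin{equation}
\hat H=\frac{\hat P^2}{2m}+\sum_j\left[\frac{\hat p_j^2}{2m_F}+V(x_j-X)\right].
\end{equation}
As in Refs.~\cite{Christensen,Pessoa}, we use the potential~\cite{Krych}
\begin{equation}
V(r)=-U(r)\,\frac{r^2-c^2}{r^2+c^2},\qquad U(r)=\frac{\alpha}{(r^2+b^2)^2},
\end{equation}
with $\alpha,b,c>0$. Its range is $r_{\rm ion}=\sqrt{2m_r\alpha}$, where $m_r$ is the reduced mass. Two dimensionless numbers will be important,
\begin{equation}
g=\frac{m_F\alpha}{b^2}=\frac{m_F}{2m_r}\frac{r_{\rm ion}^2}{b^2},\qquad
\kappa=4.1\,g\,\min\{1,(k_Fb)^{-1/2}\}.
\label{kappa}
\end{equation}
In all derivations we set $m_F=b=1$. Then $U\le g$, the Fourier transform of $U$ is $U_q=\pi^2ge^{-q}$, and
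\begin{equation}
|V|\le U,\qquad|\nabla V|\le\Lambda U,\qquad\Lambda=2+2/c.
\label{envelope}
\end{equation}
The Fourier transform $V_q$ is continuous and decays exponentially.

Let $|\Omega\rangle$ be the Fermi sea, of energy $E_{\rm FS}$, together with an ion of zero momentum. The zero momentum spectral function $A(\omega)$ is defined by
\begin{equation}
\mathcal G(\tau)=\lim_{\mathcal V\to\infty}\langle\Omega|e^{-\tau(\hat H-E_{\rm FS})}|\Omega\rangle=\int\frac{d\omega}{2\pi}A(\omega)e^{-\omega\tau},
\label{Gdef}
\end{equation}
where $\mathcal V$ is the volume of a periodic box. The limit exists, as shown in Appendix~\ref{AppLimit}. The polaron energy $\varepsilon_P$ is the lower edge of the support of $A$, and the residue $Z$ is the weight of the term $2\pi Z\delta(\omega-\varepsilon_P)$ in $A$.

We extract $Z$ from the ratio $Z(\tau)=\mathcal G(\tau)^2/\mathcal G(2\tau)$, a standard device for particles coupled to Bose fields~\cite{LHB,BetzPolzer}. It obeys (Appendix~\ref{AppLimit})
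\begin{equation}
Z\le e^{\tau\varepsilon_P}\mathcal G(\tau)\le Z(\tau)\le1,\qquad\lim_{\tau\to\infty}Z(\tau)=Z.
\label{ratio}
\end{equation}
Since $\tau^{-1}\ln\mathcal G(\tau)\to-\varepsilon_P$, we also have the telescoping sum
\begin{equation}
\ln\mathcal G(\tau)+\tau\varepsilon_P=\sum_{j=0}^\infty2^{-j-1}\ln Z(2^j\tau).
\label{telescope}
\end{equation}

From now on we assume $\kappa\le\kappa_0<1$. The letter $C$ and the symbol $O(\cdot)$ stand for bounds that depend only on $g$, $c/b$ and $\kappa_0$. They never depend on the density, the ion mass, the path, the time interval, or the cutoff introduced below.

\section{Scattering on a moving ion}\label{Scattering}
We begin with the response of the atoms to a prescribed motion of the ion. The Feynman-Kac formula for the ion coordinate gives
\begin{equation}
\mathcal G(|I|)=\langle D_I[X]\rangle_0.
\label{FK}
\end{equation}
Here $I$ is an interval of imaginary time, and $\langle\cdot\rangle_0$ averages over Brownian paths with $X_0=0$ and variance $|t|/m$ per component. The weight $D_I[X]$ is the amplitude for the Fermi sea to return to itself in the potential $V(x-X_t)$. The linked-cluster theorem~\cite{Mahan} expresses it in terms of fermion loops,
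\begin{gather}
\ln D_I=-|I|\,n_FV_{q=0}+\sum_{n\ge2}\frac{(-1)^{n+1}}{n}\,\ell_n,\label{loops}\\
\ell_n=\int\prod_{j=1}^ndt_j\,d^3x_j\,V(x_j-X_{t_j})\,G_F(x_j-x_{j+1},t_j-t_{j+1}),\nonumber
\end{gather}
with $t_j\in I$ and $n+1\equiv1$. The propagator is $G_F(k,t)=\sgn(t)\Theta(t\xi_k)e^{-t\xi_k}$, where $\xi_k=(k^2-k_F^2)/2$.

We temporarily restrict the atoms to momenta $k\le K$, with $K\ge2k_F$. All estimates are uniform in $K$, and the cutoff is removed at fixed $\tau$ in Appendix~\ref{AppLimit}.

In real space,
\begin{equation}
G_F(r,t)=\frac{\sgn t}{2\pi^2r}\int_0^\infty d\xi\,e^{-\xi|t|}\sin(k_\pm r),
\label{GF}
\end{equation}
where $k_\pm=(k_F^2\pm2\xi)^{1/2}$ for $\sgn t=\pm1$. We put $k_\pm=0$ when the corresponding state lies below the band bottom or above the cutoff. In all cases $|k_\pm-k_F|\le\min\{2\xi/k_F,\sqrt{2\xi}\}$. Equation~\eqref{GF} therefore gives
\begin{equation}
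|G_F(r,t)|\le\frac1{2\pi^2r|t|},\qquad
\left|G_F(r,t)-\frac{\sin k_Fr}{2\pi^2rt}\right|\le\rho(t)\equiv\frac1{2\pi^2}\min\left\{\frac2{k_Ft^2},\frac{\sqrt{\pi/2}}{|t|^{3/2}}\right\}.
\label{GFbounds}
\end{equation}

Define the operator $B$ on $L^2(I\times\mathbb R^3)$ by the kernel
\begin{equation}
B(t,x;s,y)=\sqrt{U(x-X_t)}\;G_F(x-y,t-s)\,\sqrt{U(y-X_s)}.
\end{equation}
With the cutoff, $G_F$ is bounded, so the Hilbert-Schmidt norm $\|B\|_2$ is finite uniformly in the path. Thus $\ell_n=\Tr(\sigma B)^n$, where $\sigma$ multiplies by $(V/U)(x-X_t)$ and $|\sigma|\le1$. We claim that the operator norm satisfies
\begin{equation}
\|B\|\le\kappa\qquad\text{for every path and every interval }I.
\label{norm}
\end{equation}
To prove this, we choose $t_0>0$ and split $G_F$ into three parts.

The first part is $G_F$ restricted to $|t|\le t_0$. For each $k$ only one sign of $t$ contributes and $|G_F(k,t)|\le1$. Its Fourier transform in space and time is therefore bounded by $t_0$, and it contributes at most $gt_0$ to $\|B\|$.

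The second part is $\sin(k_Fr)/(2\pi^2rt)$ for $|t|>t_0$. Give the Fermi sphere the measure $dS/[(2\pi)^3k_F]$, whose Fourier transform is $\sin(k_Fr)/(2\pi^2r)$. Let $T_t$ multiply a function by $\sqrt{U(x-X_t)}$ and restrict the Fourier transform of the product to this sphere. This part of $B$ is then $T_t^\dagger T_s/(t-s)$. The kernel of $T_tT_t^\dagger$ has modulus $U_{|k-k'|}$ wherever the ion is. Using $dS=2\pi q\,dq$ with $q=|k-k'|$, the Schur test gives
\begin{equation}
\|T_t\|^2\le\frac{g}{4k_F}\int_0^{2k_F}qe^{-q}dq\le g\min\left\{\frac1{4k_F},\frac1{2e}\right\}.
\end{equation}
Convolution with $\Theta(|t|-t_0)/t$ has norm $\sup_\omega|2\int_{t_0}^\infty dt\,\sin(\omega t)/t|=\pi$. The second part thus contributes at most $\pi\sup_t\|T_t\|^2$.

The third part is the remainder for $|t|>t_0$. At fixed times, its norm is at most $\pi^2g\rho(t-s)$ by Eq.~\eqref{GFbounds}. By Young's inequality it contributes at most $g\min\{2/(k_Ft_0),\sqrt{2\pi/t_0}\}$.

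Taking $t_0=1$ gives $\|B\|\le g[1+\pi/(2e)+\sqrt{2\pi}]<4.1g$. For $k_F\ge1$, taking $t_0=\sqrt{2/k_F}$ gives $\|B\|\le g(\sqrt8+\pi/4)/\sqrt{k_F}$. This proves Eq.~\eqref{norm}.

It follows that $|\ell_n|\le\kappa^{n-2}\|B\|_2^2$, so the series~\eqref{loops} converges. Its terms are real, and hence $D_I>0$. We can therefore define the probability average
\begin{equation}
\langle F\rangle_I=\langle FD_I\rangle_0/\langle D_I\rangle_0.
\end{equation}

We will also need the squared Hilbert-Schmidt norm of $B$ at fixed times. It equals $N(X_t-X_s,t-s)$, where $N(x,t)=\int d^3y\,d^3y'\,U(y-x)U(y')G_F(y-y',t)^2$. The convolution $U*U*r^{-2}$ equals $\pi^4g^2/(4+x^2)$, so Eq.~\eqref{GFbounds} gives
\begin{equation}
N(x,t)\le\frac{g^2}{4(4+x^2)\,t^2}.
\label{Nlong}
\end{equation}
Parseval's identity gives a second bound, $N\le\pi^2g^2\int d^3r\,G_F^2\le C(k_F/|t|+|t|^{-3/2})$. Let $\bar N(t)$ be the smaller of this and $g^2/(16t^2)$, and put $\bar k=\max\{1,k_F\}$. Splitting the integral at $t=1/\bar k$, we find
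\begin{equation}
\int_0^\tau t\,\bar N(t)\,dt\le C[1+L(\tau)],\qquad L(\tau)=\ln(1+\bar k\tau).
\label{Nshort}
\end{equation}

\section{Ionic Fermi polaron}\label{Polaron}
We now come to our first main result. \emph{If $\kappa<1$, the residue is strictly positive for every finite ion mass.} More precisely,
\begin{equation}
\ln Z\ge-C[1+L(m)].
\label{existence}
\end{equation}
For equal masses, the condition holds at all densities when $b\ge2.03\,r_{\rm ion}$, and at $n_Fr_{\rm ion}^3=1$ when $b\ge1.4\,r_{\rm ion}$. For a potential of any depth, it holds once $k_Fb>(4.1g)^2$.

The proof has three steps. We bound $-\ln Z$ by the coupling between the past and the future of the path, we bound the cost of deforming the path, and we use this to show that the past and the future are far apart in space.

\subsection{Coupling between past and future}
Take $I=[-\tau,\tau]$, and let $D_-$ and $D_+$ be the weights of its two halves. Define $\Phi=\ln D_I-\ln D_--\ln D_+$, and let $\langle\cdot\rangle_{\rm split}$ be the probability average with weight $D_-D_+$. The two halves of a Brownian path are independent, so $Z(\tau)=\langle e^{-\Phi}\rangle_I=1/\langle e^\Phi\rangle_{\rm split}$. Jensen's inequality gives
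\begin{equation}
\langle\Phi\rangle_{\rm split}\le-\ln Z(\tau)\le\langle\Phi\rangle_I.
\label{Jensen}
\end{equation}

Write $\sigma B=B_{\rm d}+B_{\rm o}$, where $B_{\rm d}$ connects times of equal sign and $B_{\rm o}$ times of opposite sign. The $n$th loop enters $\Phi$ through $\Tr(B_{\rm d}+B_{\rm o})^n-\Tr B_{\rm d}^n$. For $0\le u\le1$, the operator $B_{\rm d}+uB_{\rm o}$ is a convex combination of $B_{\rm d}$ and $\sigma B$, and so has norm at most $\kappa$. The first derivative of $\Tr(B_{\rm d}+uB_{\rm o})^n$ vanishes at $u=0$, and the second is bounded by $n(n-1)\kappa^{n-2}\|B_{\rm o}\|_2^2$. Summing over $n$, and writing $\Phi_2$ for the term $n=2$, we obtain
\begin{equation}
|\Phi|\le C\mathcal N,\qquad|\Phi-\Phi_2|\le C\kappa\mathcal N,\qquad
\mathcal N=\iint_{ts<0}dt\,ds\,N(X_t-X_s,t-s).
\label{cross}
\end{equation}
For every path, $\mathcal N\le C[1+L(\tau)]$ by Eq.~\eqref{Nshort}. This logarithm is that of the orthogonality catastrophe. To remove it, we must use the decay in $x$ in Eq.~\eqref{Nlong}.

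\subsection{Cost of deforming the path}
Let $\partial_f$ be the derivative along the shift $X_t\to X_t+uf_t\,e$, where $f$ is a bounded real function and $e$ is a fixed unit vector. After the spatial integrations, the integrand of $\ell_n$ is a smooth function $F$ of $X_{t_1},\dots,X_{t_n}$. Translation invariance gives $\sum_j\partial_jF=0$, with $\partial_j=e\cdot\nabla_{X_{t_j}}$. Therefore
\begin{equation}
\partial_f^2F=\sum_{i,j}f_{t_i}f_{t_j}\partial_i\partial_jF=-\frac12\sum_{i\ne j}(f_{t_i}-f_{t_j})^2\,\partial_i\partial_jF.
\end{equation}
On the right, the two derivatives act on different vertices. Put $\sigma'=e\cdot\nabla V/U$ and $B_a=B(\sigma B)^{a-1}$. Cyclicity of the trace then gives
\begin{equation}
\partial_f^2\ell_n=\frac n2\sum_{a=1}^{n-1}\Tr\big(\sigma'[f,B_a]\,\sigma'[f,B_{n-a}]\big).
\end{equation}
Since $f$ commutes with $\sigma$, we have $\|[f,B_a]\|_2\le a\kappa^{a-1}\|[f,B]\|_2$. Using $|\sigma'|\le\Lambda$ and $\sum_aa\kappa^{a-1}=(1-\kappa)^{-2}$, we arrive at
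\begin{equation}
|\partial_f^2\ln D_I|\le\frac{\Lambda^2}{2(1-\kappa)^4}\iint_{I^2}dt\,ds\,(f_t-f_s)^2N(X_t-X_s,t-s).
\label{Hessian}
\end{equation}
The sum of the loops with $n\ge3$ obeys the same bound with an extra factor $C\kappa$.

We also have $|\partial_f\ell_n|\le n\Lambda\kappa^{n-2}\|B\|_2^2\sup|f|$. At fixed $K$ and $I$, the series for $\ln D_I$ and its first two derivatives therefore converge uniformly and are bounded. This justifies the termwise differentiation above and the integrations by parts below.

\subsection{Delocalisation of the ion}
We next use an argument of the Mermin-Wagner type~\cite{Mermin}. An interaction decaying as $1/t^2$ is the borderline case for such arguments~\cite{Simon}, and one application does not suffice here. However, the result can be fed back into Eq.~\eqref{Hessian}.

Fix $s,t\in I$ and put $Y=X_t-X_s$. Choose a Lipschitz function $f$ with $f_t-f_s=1$, adding a constant so that $f_0=0$. Let $\partial_{f,a}$ be the corresponding shift along the $a$th axis. Gaussian integration by parts gives
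\begin{equation}
\langle\partial_{f,a}F\rangle_I=\langle F\zeta_a\rangle_I,\qquad\zeta_a=m\int_I\dot f\,dX^a-\partial_{f,a}\ln D_I.
\end{equation}
The choice $F=\zeta_a$ gives $\langle\zeta_a^2\rangle_I=m\int_I\dot f^2-\langle\partial_{f,a}^2\ln D_I\rangle_I$. Next take $F_a=Y_a/(1+Y^2)$, for which
\begin{equation}
\sum_aF_a^2\le\frac1{1+Y^2}\le\sum_a\partial_{f,a}F_a.
\end{equation}
The Cauchy-Schwarz inequality then shows that $P(s,t)\equiv\langle(1+Y^2)^{-1}\rangle_I$ is at most $\sum_a\langle\zeta_a^2\rangle_I$. With Eqs.~\eqref{Nlong} and \eqref{Hessian}, we obtain the closed inequality
\begin{equation}
P(s,t)\le3m\int_I\dot f^2+C\iint_{I^2}dt'\,ds'\,\frac{(f_{t'}-f_{s'})^2}{(t'-s')^2}\,P(s',t').
\label{closed}
\end{equation}

Let $p(T)\le1$ be the supremum of $P(s,t)$ over pairs in $I$ with $|t-s|\ge mT$, and zero if there are none. For $T\ge3$ and $|t-s|\ge mT^3$, we take $f_{s+mu}=h(u)$ up to a constant. Here $h=0$ for $|u|\le T^2$, $h=1$ for $|u|\ge T^3$, and $h=\ln(|u|/T^2)/\ln T$ in between. The mass then drops out of Eq.~\eqref{closed}, and $\int h'^2\le2/T^2$.

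Any function obeys $\int du\,[h(u+v)-h(u)]^2\le v^2\int h'^2$, and hence
\begin{equation}
\iint_{|u-u'|\le T}du\,du'\,\frac{[h(u)-h(u')]^2}{(u-u')^2}\le2T\int h'^2.
\label{near}
\end{equation}
For $|u-u'|>T$, we use $P\le p(T)$ and extend the integral to the whole plane. As $h$ is even, this integral is at most four times that over positive $u$ and $u'$. In the variable $y=\ln u$ we have $\int dy\,(dh/dy)^2=1/\ln T$, so the same elementary inequality gives
\begin{equation}
\iint du\,du'\,\frac{[h(u)-h(u')]^2}{(u-u')^2}\le\frac4{\ln T}\int_{-\infty}^\infty\frac{v^2\,dv}{4\sinh^2(v/2)}=\frac{8\pi^2}{3\ln T}.
\end{equation}
Equation~\eqref{closed} has thus become
\begin{equation}
p(T^3)\le\frac CT+\frac{C\,p(T)}{\ln T}.
\end{equation}
Inserting $p\le1$ gives $p(T)\le C/\ln T$. Inserting this in turn gives $p(T)\le C/\ln^2T$ for $T\ge3$. By Eq.~\eqref{Nlong},
\begin{equation}
\iint_{ts<0,\;|t-s|>m}dt\,ds\,\langle N(X_t-X_s,t-s)\rangle_I\le C\int_1^\infty\frac{dT}T\,p(T)\le C,
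\label{tail}
\end{equation}
uniformly in $\tau$. The region $|t-s|\le m$ is covered by Eq.~\eqref{Nshort}, so that
\begin{equation}
\langle\mathcal N\rangle_I\le C[1+L(m)].
\label{Nmean}
\end{equation}
Equations~\eqref{Jensen} and \eqref{cross} now bound $-\ln Z(\tau)$ uniformly in $\tau$ and $K$. Letting $K\to\infty$ and then $\tau\to\infty$ proves Eq.~\eqref{existence}.

\section{Dense Fermi sea}\label{Dense}
We now fix the potential and take $k_Fb\ge\max\{1,(8.2g)^2\}$, so that $\kappa\le1/2$. The ion mass is arbitrary. In physical units, define
\begin{equation}
\eta=(k_Fb)^{-1/2},\qquad L=\ln\left(1+\frac m{m_F}k_Fb\right),\qquad
\gamma_j=\frac{m_F^2b^j}{8\pi^4}\int_0^\infty dq\,q^{1+j}V_q^2,
\end{equation}
and write $\gamma=\gamma_0$. Our second main result is
\begin{align}
\ln Z&=-\gamma L+O(1+\eta L),\label{Zlaw}\\
\varepsilon_P&=\varepsilon_\infty+\frac{\gamma_2L+O(1+\eta L)}{2mb^2}.\label{Elaw}
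\end{align}
Here $\varepsilon_\infty$ is the spectral threshold of a pinned ion, the one-body quantity familiar from Fumi's theorem~\cite{Fumi,Mahan}. The error bounds are uniform in both the density and the ion mass.

At fixed mass, $\eta L\to0$ as the density grows. There are then positive constants $C_1$ and $C_2$, independent of the density, such that
\begin{equation}
C_1\,n_F^{-\gamma/3}\le Z\le C_2\,n_F^{-\gamma/3}.
\label{power}
\end{equation}
For $c/b\to0$, which is close to the parameters of Refs.~\cite{Christensen,Pessoa}, the coefficients become
\begin{equation}
\gamma=\frac{g^2}{32}=\frac1{128}\left(\frac{m_F}{m_r}\right)^2\left(\frac{r_{\rm ion}}b\right)^4,\qquad\gamma_2=\frac32\gamma.
\end{equation}
The increase of the residue found in those works for $n_Fr_{\rm ion}^3\le1$ must therefore reverse at higher density.

The physical reason is the following. Each phase shift at the Fermi surface decreases as $1/k_F$, but the number of channels grows as $(k_Fb)^2$. The sum of the squared phase shifts, which sets Anderson's exponent, therefore stays finite. The catastrophe develops between the transit time $b/v_F$ of an atom, with $v_F=k_F/m_F$, and the time $mb^2$ that the ion needs to move a distance $b$. The ratio of these times grows with the density. A calculation restricted to the $s$-wave misses this mechanism.

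\subsection{Residue}
The second-order loop can be written as $-\ell_2/2=\iint_{s<t}dt\,ds\,W(X_t-X_s,t-s)$, where
\begin{equation}
W(x,t)=\int_0^\infty dq\,J(q)\frac{\sin q|x|}{q|x|}\int_0^\infty d\omega\,\omega\,\theta(q,\omega)e^{-\omega t},\qquad J(q)=\frac{qV_q^2}{8\pi^4}.
\label{W}
\end{equation}
The phase-space factor $0\le\theta\le1$ is given in Appendix~\ref{AppSecond}. Equation~\eqref{W} shows that the Hessian of $W$ in $x$ has norm at most $\gamma_2/(3t^2)$, and that
\begin{equation}
0\le W(0,t)-W(x,t)\le\frac{\gamma_2x^2}{6t^2},\qquad|\nabla W(x,t)|\le\frac{\gamma_2|x|}{3t^2}.
\label{Wbounds}
\end{equation}
The real-space form of the loop gives $|W(x,t)|\le[N(x,t)+N(x,-t)]/2$. The term $\Phi_2$ is the integral of $W$ over $s<0<t$. For a path at rest it equals (Appendix~\ref{AppSecond})
\begin{equation}
\varphi(\tau)=\int dq\,J(q)\int\frac{d\omega}\omega\,\theta(q,\omega)(1-e^{-\omega\tau})^2=\gamma L(\tau)+O[1+\eta L(\tau)].
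\label{phi}
\end{equation}

We first bound $Z$ from below. The part of $\Phi_2$ with $t-s\le m$ is at most $\varphi(m)$, because $W(x,t)\le W(0,t)$ and $W(0,t)\ge0$. The average of the remaining part is at most $C$ by Eq.~\eqref{tail}. The higher loops contribute at most $C\eta(1+L)$ by Eqs.~\eqref{cross} and \eqref{Nmean}. Equation~\eqref{Jensen} thus gives $-\ln Z\le\gamma L+C(1+\eta L)$.

For the opposite bound, we must show that the ion moves little at short times. We use the Brascamp-Lieb inequality~\cite{BL} in the following form. Suppose the Brownian measure is weighted by $e^\Psi$, where the second derivative of $\Psi$ along every shift $f$ is at most $(m/2)\int|\dot f|^2$. Then
\begin{equation}
\Var F\le\frac2m\left\langle\int du\,\left|\frac{\delta F}{\delta\dot X_u}\right|^2\right\rangle
\label{BL}
\end{equation}
in the weighted measure. For polygonal paths this is the finite-dimensional inequality, and it passes to the limit for the bounded continuous $\Psi$ and the smooth $F$ used here.

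Equations~\eqref{Nlong}, \eqref{Hessian} and \eqref{near} give $|\partial_f^2\ln D_I|\le C|I|\int\dot f^2$. Choose $\delta>0$ small, depending only on the potential, and let $\tau\le\tau_*\equiv\delta m$. Equation~\eqref{BL} then applies to each Cartesian component of the path with the other two held fixed. The conditional mean of that component vanishes by reflection symmetry. Hence
\begin{equation}
\langle|X_t-X_s|^2\rangle\le6|t-s|/m
\label{msd}
\end{equation}
for both averages in Eq.~\eqref{Jensen}. By Eq.~\eqref{Wbounds}, both averages of $\Phi_2$ differ from $\varphi(\tau)$ by at most $(\gamma_2/m)\iint_{s<0<t}dt\,ds/(t-s)\le C\tau/m$. Including the higher loops, we find
\begin{equation}
-\ln Z(\tau)=\varphi(\tau)+O[\tau/m+\eta+\eta L(\tau)],\qquad\tau\le\tau_*.
\label{shorttime}
\end{equation}
Since $Z\le Z(\tau_*)$ and $L(\tau_*)=L+O(1)$, this completes the proof of Eq.~\eqref{Zlaw}.

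\subsection{Energy}
By Eq.~\eqref{ratio}, the quantity $\ln\mathcal G(\tau_*)+\tau_*\varepsilon_P$ lies between $\ln Z$ and $\ln Z(\tau_*)$. It therefore equals $-\gamma L+O(1+\eta L)$.

A pinned ion has $\mathcal G_\infty(|I|)=D_I[0]$. Its ratio $Z_\infty(\tau)$ obeys $-\ln Z_\infty(\tau)=\Phi[0]=\gamma L(\tau)+O[1+\eta L(\tau)]$ for all $\tau$, by Eqs.~\eqref{cross} and \eqref{phi}. Equation~\eqref{telescope} then shows that $\ln\mathcal G_\infty(\tau_*)+\tau_*\varepsilon_\infty$ also equals $-\gamma L+O(1+\eta L)$. Subtracting the two results gives
\begin{equation}
\tau_*(\varepsilon_P-\varepsilon_\infty)=-\ln\langle e^S\rangle_0+O(1+\eta L),
\end{equation}
where $S=\ln D_I[X]-\ln D_I[0]$ with $I=[0,\tau_*]$. In Appendix~\ref{AppRecoil} we show that
\begin{equation}
\ln\langle e^S\rangle_0=-\frac{\tau_*\gamma_2}{2m}L+O(1+\eta L).
\label{recoil}
\end{equation}
Dividing by $\tau_*=\delta m$ proves Eq.~\eqref{Elaw}.

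\subsection{Spectral function}
We finally determine where the spectral weight goes. Fix $m$ and $z>0$, put $\tau=z/k_F$, and let $k_F\to\infty$. The error in Eq.~\eqref{shorttime} vanishes, and $\theta(q,k_F\nu)\to\Theta(q-\nu)$. Dominated convergence in Eq.~\eqref{phi} gives
\begin{equation}
-\ln Z(z/k_F)\to\int_0^\infty\frac{d\nu}\nu\,\Gamma(\nu)(1-e^{-z\nu})^2,\qquad\Gamma(\nu)=\int_\nu^\infty dq\,J(q).
\end{equation}
We may take this limit termwise in Eq.~\eqref{telescope}, because Eqs.~\eqref{Jensen} and \eqref{cross} give $|\ln Z(2^jz/k_F)|\le C[1+\ln(1+2^jz)]$. The numbers $u_j=1-e^{-2^jz\nu}$ satisfy $u_j^2=2u_j-u_{j+1}$, so that $\sum_j2^{-j-1}u_j^2=u_0$. Restoring units, we obtain our third main result,
\begin{equation}
\lim_{n_F\to\infty}\int\frac{d\omega}{2\pi}A(\omega)\,e^{-z(\omega-\varepsilon_P)b/v_F}=\exp\left[-\int_0^\infty\frac{d\nu}\nu\,\Gamma(\nu)(1-e^{-z\nu})\right].
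\label{line}
\end{equation}
The right side has the form of the second-order linked-cluster approximation for a static scatterer~\cite{Mahan}. Equation~\eqref{line} shows that it is the exact high-density limit for a mobile ion of any mass.

By the continuity theorem for Laplace transforms, the distribution of $(\omega-\varepsilon_P)b/v_F$ converges weakly. Since $\Gamma$ is non-increasing, the limit is a non-degenerate self-decomposable distribution. Every such distribution has a density~\cite{Sato} and is unimodal~\cite{Yamazato}. On the scale $v_F/b$, the spectrum therefore becomes a single line, however many molecular states the potential supports. In particular, the weight in any window of width $o(v_F/b)$ tends to zero, so no narrow polaron branch keeps a finite weight.

For $c/b\to0$ we have $\Gamma(\nu)=\gamma(1+2\nu)e^{-2\nu}$, and the right side of Eq.~\eqref{line} is $(1+z/2)^{-\gamma}e^{-\gamma z/(2+z)}$. Expanding in powers of $(1+z/2)^{-1}$ and inverting each term gives
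\begin{equation}
A(\omega)\frac{d\omega}{2\pi}\to e^{-\gamma-y}\left(\frac y\gamma\right)^{(\gamma-1)/2}I_{\gamma-1}\big(2\sqrt{\gamma y}\big)\,dy,\qquad y=\frac{2b(\omega-\varepsilon_P)}{v_F}>0,
\end{equation}
where $I_{\gamma-1}$ is a modified Bessel function. The line diverges at threshold for $\gamma<1$ and vanishes there for $\gamma>1$. For equal masses, the change occurs at $b=32^{-1/4}r_{\rm ion}\simeq0.42\,r_{\rm ion}$.

\section{Conclusions and outlook}\label{Conclusion}
We proved that an ion of finite mass in an ideal Fermi gas forms a quasiparticle with non-zero residue whenever $\kappa<1$. At high density, the residue decays as $n_F^{-\gamma/3}$, the recoil energy grows logarithmically, and the spectrum approaches a single line of known shape. The proofs use only that $V$ is radial, obeys Eq.~\eqref{envelope} for some $\Lambda$, and has integrable second derivatives and a rapidly decaying Fourier transform. They therefore also apply to neutral impurities with smooth potentials, such as a Gaussian well.

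The condition $\kappa<1$ is sufficient, and we have not tried to optimise it or the constants $C$. It does not cover the resonant regime at $n_Fr_{\rm ion}^3\lesssim1$, so our results neither test the values reported there~\cite{Christensen,Pessoa} nor locate the density at which the residue turns over. Monte Carlo calculations at higher density could find this point. It would also be interesting to let $m\to\infty$ at fixed density, where Eq.~\eqref{Zlaw} fixes the exponent only up to $O(\eta)$, and where one expects Anderson's exponent with the exact phase shifts~\cite{Chen,Ramos}. Finally, a proof that the effective mass is finite would require a much stronger form of the delocalisation estimate of Sec.~\ref{Polaron}.

\appendix

\section{Thermodynamic limit and the residue}\label{AppLimit}
In a periodic box we use the periodised potentials, whose matrix elements are $V_q/\mathcal V$ and $U_q/\mathcal V$. Replace $V$ by $\lambda V$. The interaction is bounded, so Eq.~\eqref{FK} holds term by term in the convergent Dyson series, and $D_I$ is an entire function of $\lambda$. Equation~\eqref{loops} holds as an identity of power series in $\lambda$.

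We first bound $D_I$ for $|\lambda|\le\lambda_0$. For a large box, $U\le2g$. Let $\Pi$ project on the one-particle states with $\xi_k\le4\lambda_0g$. Positivity of $U$ gives $U\le2\Pi U\Pi+4g(1-\Pi)$, and hence
\begin{equation}
\xi+({\rm Re}\,\lambda)V\ge[\xi-4\lambda_0g(1-\Pi)]-2\lambda_0\Pi U\Pi.
\end{equation}
The Fermi sea is a many-body ground state of the bracket, with unchanged energy. The last term lowers any many-body energy by at most $2\lambda_0\Tr\Pi U\Pi$. This is bounded by a number $E_0$ independent of the volume and of the position of the ion. Thus $|D_I|\le e^{E_0|I|}$ for every path, with or without the cutoff $K$. The same estimate gives $\hat H-E_{\rm FS}\ge-E_0$ when $\lambda_0\ge1$.

Next, write $\ell_n$ in momentum space. The times form a cycle, so at least one propagator runs backwards and has its momentum inside the Fermi sphere. All propagators are bounded by one, and the other $n-1$ momenta are controlled by exponentially decaying factors $V_q$. By dominated convergence, each loop converges as $\mathcal V\to\infty$. Its value with a cutoff also tends to its value without one as $K\to\infty$.

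Locally bounded entire functions whose Taylor coefficients converge are themselves convergent. Hence $D_I$ converges in both limits, and so does $\langle D_I\rangle_0$. With the cutoff, the series~\eqref{loops} converges for $|\lambda|<1/\kappa$, and by the identity theorem it represents $\ln D_I$ at $\lambda=1$. The spectral measures are supported above $-E_0$ and their Laplace transforms converge, which defines $A$. No weight escapes to infinity, since Jensen's inequality gives $\mathcal G(\tau)\ge\exp(-\tau n_FV_{q=0})$.

To prove Eq.~\eqref{ratio}, shift the energy so that $\varepsilon_P=0$. Then $\mathcal G(\tau)$ decreases to $Z$, which gives $Z\le\mathcal G(\tau)\le Z(\tau)$. The Cauchy-Schwarz inequality gives $Z(\tau)\le1$. Let $w(\epsilon)>0$ be the spectral weight in $[0,\epsilon]$. Then
\begin{equation}
\mathcal G(\tau)\le\sqrt{w(\epsilon)\mathcal G(2\tau)}+e^{-\epsilon\tau},\qquad\mathcal G(2\tau)\ge w(\epsilon/2)e^{-\epsilon\tau}.
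\end{equation}
It follows that $\limsup_{\tau\to\infty}Z(\tau)\le w(\epsilon)$, and $w(\epsilon)\to Z$ as $\epsilon\to0$.

\section{The second-order loop}\label{AppSecond}
A hole with momentum $k$ and a particle with momentum $k+q$ have the energy $\omega=k\cdot q+q^2/2$. At fixed $q$, the measure is $d^3k=2\pi\,d\omega\,d\xi_k/q$, and the Pauli principle requires $-\omega<\xi_k<0$. Let $\theta(q,\omega)$ be the fraction of this interval in which $2\xi_k\ge(\omega/q-q/2)^2-k_F^2$ and the particle lies below the cutoff. Integrating $V_q^2e^{iq\cdot x-\omega t}$ with the measure $d^3q\,d^3k/(2\pi)^6$ gives Eq.~\eqref{W}. For every $K\ge2k_F$,
\begin{equation}
\theta=1\quad\text{for }\omega\le qk_F-q^2/2,\qquad\theta=0\quad\text{for }\omega\ge qk_F+q^2/2.
\label{theta}
\end{equation}

Let $\chi(y)$ be either $(1-e^{-y})^2$ or $1-(1+y)e^{-y}$. Both are non-negative and satisfy $\int_0^ydu\,\chi(u)/u=\ln(1+y)+O(1)$. For $k_F\ge1$ and $j=0,2$, we claim that
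\begin{equation}
\int dq\,q^jJ(q)\int\frac{d\omega}\omega\,\theta(q,\omega)\chi(\omega\tau)=\gamma_jL(\tau)+O[1+k_F^{-2}L(\tau)].
\label{logint}
\end{equation}
By Eq.~\eqref{theta}, the inner integral is at most $L(\tau)+\ln(1+q+q^2)+C$. For $q\le k_F$ we have $\theta=1$ up to $\omega=qk_F/2$, so it is at least $L(\tau)+\ln\min\{1,q/2\}-C$. Both logarithms of $q$ are integrable against $q^jJ$, and $\int_{k_F}^\infty dq\,q^jJ\le\gamma_{j+2}/k_F^2$. This proves Eq.~\eqref{logint}, and with it Eq.~\eqref{phi}.

\section{Recoil energy}\label{AppRecoil}
Here we prove Eq.~\eqref{recoil}. Put $\tau=\tau_*=\delta m$ and write $S=S_2+R$, where
\begin{equation}
S_2=-\iint_{0<s<t<\tau}dt\,ds\,[W(0,t-s)-W(X_t-X_s,t-s)]
\end{equation}
and $R$ contains the loops with $n\ge3$. The inequalities of Jensen and of Cauchy and Schwarz give
\begin{equation}
\langle S_2\rangle_0+\langle R\rangle_0\le\ln\langle e^S\rangle_0\le\tfrac12\ln\langle e^{2S_2}\rangle_0+\tfrac12\ln\langle e^{2R}\rangle_0.
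\label{sandwich}
\end{equation}

We start with the mean of $S_2$,
\begin{equation}
\langle S_2\rangle_0=-\int_0^\tau dt\,(\tau-t)\int dq\,J(q)\big(1-e^{-q^2t/2m}\big)\int d\omega\,\omega\,\theta\,e^{-\omega t}.
\end{equation}
The last integral is at most $1/t^2$. Replacing $1-e^{-q^2t/2m}$ by $q^2t/2m$ therefore changes the result by at most $\gamma_4\delta^2/16$. Replacing $\tau-t$ by $\tau$ then changes it by at most $\gamma_2\delta/2$. What remains is $-\tau/2m$ times the integral~\eqref{logint} with $j=2$ and the second choice of $\chi$. Hence
\begin{equation}
\langle S_2\rangle_0=-\frac{\tau\gamma_2}{2m}L+O(1+\eta L).
\label{S2mean}
\end{equation}

Next we bound the fluctuations of $S_2$. Weight the Brownian measure by $e^{vS_2}$, with $0\le v\le2$. By the Hessian bound on $W$ and Eq.~\eqref{near}, the second derivative of $vS_2$ along any vector-valued shift $f$ is at most $C\tau\int|\dot f|^2$. For small $\delta$, Eq.~\eqref{BL} applies to this measure. So does Eq.~\eqref{msd}, since the weight is even in $X$. Now
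\begin{equation}
\frac{\delta S_2}{\delta\dot X_u}=\iint_{s<u<t}dt\,ds\,\nabla W(X_t-X_s,t-s).
\end{equation}
By Eq.~\eqref{Wbounds} and Minkowski's inequality, its root mean square is at most $C\int_0^\tau dt\,(mt)^{-1/2}\le C\sqrt\delta$. Equation~\eqref{BL} gives $\Var_vS_2\le C\delta^2$, and so
\begin{equation}
\ln\langle e^{2S_2}\rangle_0=2\langle S_2\rangle_0+\int_0^2dv\,(2-v)\Var_vS_2=2\langle S_2\rangle_0+O(1).
\label{S2fluct}
\end{equation}

To bound $R$, we switch on the three components of the path one at a time, replacing $X^a$ by $uX^a$ with $0\le u\le1$. At each step the sum of the higher loops is even in $u$, by reflection symmetry. Its second derivative is bounded by Eq.~\eqref{Hessian} with $f=X^a$ and the extra factor $C\kappa$. Thus
\begin{equation}
|R|\le C\eta Q,\qquad Q=\iint_{[0,\tau]^2}dt\,ds\,|X_t-X_s|^2\bar N(t-s).
\end{equation}
As a positive quadratic form of a Gaussian path, $Q=\sum_i\mu_iz_i^2$ with independent standard normal variables $z_i$. Equation~\eqref{Nshort} gives $\sum_i\mu_i=\langle Q\rangle_0\le C(1+L)$. Equation~\eqref{near} gives $Q\le C\tau\int|\dot X|^2$ as quadratic forms, so that $\mu_i\le C\delta$. For small $\delta$, it follows that
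\begin{equation}
\ln\langle e^{2|R|}\rangle_0\le-\frac12\sum_i\ln(1-4C\eta\mu_i)=O(\eta+\eta L).
\end{equation}
By Jensen's inequality, the same bound holds for $\langle|R|\rangle_0$. Inserting these estimates and Eqs.~\eqref{S2mean} and \eqref{S2fluct} in Eq.~\eqref{sandwich} proves Eq.~\eqref{recoil}.

\end{document}
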